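\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Cor}[Thrm]{Corollary}
\newtheorem{Lem}[Thrm]{Lemma}
\newtheorem{Prop}[Thrm]{Proposition}
\newtheorem{Def}[Thrm]{Definition}
\newtheorem{Rem}[Thrm]{Remark}
\newtheorem{Constr}[Thrm]{Construction}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\sm}{{\textstyle\sum}}
\newcommand{\cone}[1]{\langle #1\rangle}

\begin{document}

\title[Toric Fano manifolds with large minimal $\PP$-dimension]{The Picard rank of toric Fano manifolds with large minimal projective bundle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a toric Fano manifold of dimension $n$ with minimal projective bundle dimension $m(X)=n-c$. The inequality $\rho(X)\le c+1$ is known for $c\le 2$ and $n\ge 6$. We prove it for $c=3$ and $n\ge 170$, and we show that it fails for every $c\ge 4$: for all large $n$ there are examples of Picard rank $\lfloor (4c+2)/3\rfloor$.
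\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Fano manifold is covered by rational curves, and one expects its Picard rank to be small when all covering families have large anticanonical degree. For toric manifolds this becomes a question about fans. By \cite{CFH}, minimal dominating families of degree $m+1$ correspond to \emph{centrally symmetric} primitive relations
\[ x_0+\dots+x_m=0 . \]
In their work on toric $2$-Fano manifolds, Araujo, Beheshti, Castravet, Jabbusch, Makarova, Mazzon and Viswanathan \cite{ABC} call the least such $m$ the \emph{minimal projective bundle dimension} $m(X)$.

Write $n=\dim X$ and $m(X)=n-c$. Beheshti and Wormleighton \cite{BW} bound the Picard rank of a toric Fano manifold by a constant depending only on $c$. Their constants are large, and they conjecture that $\rho(X)\le 2c+2$ whenever there is a centrally symmetric relation of order $n-c+1$. For $c\le2$ and $n\ge 6$, Theorems 1.3 and 1.4 of \cite{ABC}, which build on \cite{CFH} for $c=1$, give the sharp bound
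\begin{equation}\label{eq:main}
\rho(X)\ \le\ n-m(X)+1 .
\end{equation}
We determine the values of $c$ for which \eqref{eq:main} holds in large dimension.

\begin{Thrm}\label{thm:A}
Let $X$ be a toric Fano manifold of dimension $n\ge 170$ with $m(X)=n-3$. Then $\rho(X)\le 4$.
\end{Thrm}

This suggests that \eqref{eq:main} might hold for every fixed $c$ once $n$ is large. The next theorem shows that it does not. It also shows that Theorem~\ref{thm:A} is sharp.

\begin{Thrm}\label{thm:B}
For every $c\ge1$ and every sufficiently large $n$, there is an $n$-dimensional toric Fano manifold $X$ with
\[ m(X)=n-c \qquad\text{and}\qquad \rho(X)=\Big\lfloor \frac{4c+2}{3}\Big\rfloor . \]
For $c=4$, such a manifold exists for every $n\ge 8$.
\end{Thrm}

\begin{Cor}
Fix $c\ge 0$. Inequality \eqref{eq:main} holds for all toric Fano manifolds of sufficiently large dimension $n$ with $m(X)=n-c$ if and only if $c\le 3$.
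\end{Cor}

Our method also gives a variant of Casagrande's toric Mukai inequality \cite{Cas06}. It shows that \eqref{eq:main} can fail only in the presence of curves of anticanonical degree one.

\begin{Prop}\label{prop:C}
Let $X$ be an $n$-dimensional toric Fano manifold of pseudoindex $\iota$ with a centrally symmetric primitive relation of order $m+1$. Then $(\iota-1)(\rho(X)-1)\le n-m$.
\end{Prop}

Some questions remain open. The constant $170$ comes from one crude estimate, Lemma~\ref{lem:two}. Theorem~\ref{thm:A} is false for $n=6$ (Remark~\ref{rem:six}), and we do not settle $7\le n<170$. We do not list the manifolds of Picard rank $4$ in Theorem~\ref{thm:A}. Finally, we do not know whether the rank in Theorem~\ref{thm:B} is the largest possible for $c\ge4$.

Section~\ref{sec:prelim} fixes notation and proves a wall-crossing inequality, from which Proposition~\ref{prop:C} follows. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A} and Theorem~\ref{thm:B} in Section~\ref{sec:B}.

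\section{Primitive collections}\label{sec:prelim}

\subsection{Notation and background}

Let $X$ be a toric Fano manifold of dimension $n$, with fan $\Sigma$ in $N_\R$. Let $G\subset N$ be the set of primitive ray generators, so that $\rho(X)=|G|-n$. For $U\subset G$, we write $\cone U$ for the cone spanned by $U$, and $U-v$ for $U\setminus\{v\}$. We call $U$ a \emph{face} if $\cone U\in\Sigma$. The relative interior of a face means that of its cone. A \emph{primitive collection} is a minimal non-face. As in \cite{ABC}, two generators are \emph{opponents} if they form a primitive collection.

For a multiset $U$ of generators, the sum $\sm U$ and the size $|U|$ are taken with multiplicity. Every $p\in N$ is the sum of a unique multiset supported on a face. We call it the \emph{normal form} of $p$ and denote its size by $\psi(p)$.

For a maximal face $F$, let $u_F$ be the linear form equal to $1$ on $F$. For $g\in G$, let $s_g(u)=1-u(g)$, and put $s_g(F)=s_g(u_F)$. The Fano condition says that $s_g(F)\ge0$, with equality exactly when $g\in F$. The $u_F$ are the vertices of the polytope $\Delta=\{u : s_g(u)\ge0 \text{ for all } g\}$. If $p=\sm U$, then $|U|-u_F(p)=\sum_{g\in U}s_g(F)$. Hence $\psi(p)=\max_F u_F(p)$, and \emph{the normal form is the unique shortest expression of $p$ as a sum of generators}.

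We identify a relation $\sm A=\sm B$ with the vector $1_A-1_B\in\Z^G$. Its \emph{degree} is $|A|-|B|$. The relation is \emph{primitive} if $A$ is a primitive collection and $B$ is the normal form of $\sm A$. A primitive relation of degree one will be called a \emph{unit relation}. We use the following known results.

\begin{Prop}\label{prop:known}
\begin{enumerate}
\item (\cite[Propositions 3.1, 3.2]{Bat}) The two sides of a primitive relation are disjoint. Every smooth projective toric variety of positive dimension has a centrally symmetric primitive relation.
\item (\cite[Corollary 4.4]{CasC}, \cite[Theorem 2.4]{Reid}) Let $\sm A=\sm B$ be a unit relation and $T$ a face containing the support of $B$. Then $(T\setminus A)\cup(A-a)$ is a face for every $a\in A$.
\item (\cite[Lemma 3.3]{CasB}, \cite[Corollary 2.22]{ABC}) If $m(X)\ge2$, then each generator has at most one opponent, and the sum of two opponents is a generator.
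\item (\cite[Lemma 2.5]{ABC}) If $m(X)>n/2$, there is only one centrally symmetric primitive relation.
\end{enumerate}
\end{Prop}

We refer to (2) as \emph{Reid's theorem}.

\begin{Lem}\label{lem:unit}
Suppose that $\sm A=\sm B$, where $A$ and $B$ are disjoint multisets, $B$ is supported on a face, and $|A|=|B|+1$. Then this is a unit relation. In particular, $A$ has no repeated element.
\end{Lem}

\begin{proof}
Since $A$ is not a normal form, it contains a primitive collection $A'$. Replacing $A'$ by the normal form of its sum gives an expression of size at most $|B|$, which must be $B$. As $A$ and $B$ are disjoint, $A=A'$.
\end{proof}

\begin{Lem}\label{lem:hyp}
Assume $m(X)\ge2$. If a hyperplane $W$ is a union of cones of $\Sigma$, then exactly two generators lie outside $W$.
\end{Lem}

\begin{proof}
There are generators on both sides of $W$, and any two on opposite sides are opponents. Apply Proposition~\ref{prop:known}(3).
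\end{proof}

\begin{Lem}\label{lem:lost}
Let $W$ be a subspace that is a union of cones of $\Sigma$. Let $\sm Q=\sm B$ be a unit relation such that $B$ is supported in $W$, the image of $Q$ spans $N_\R/W$, and $|Q|=\operatorname{codim}W+1$. Put $\Omega=(G\cap W)\cup Q$.
\begin{enumerate}
\item Every generator that forms a face with the support of $B$ lies in $\Omega$.
\item If $G\neq\Omega$, there is a primitive relation $z+\sm J=\sm B'$ in which $z\notin\Omega$, the set $J$ is a nonempty subset of the support of $B$, and $B'$ is supported in $\Omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
A point close to $\sm B$ is the sum of a point of $W$ close to $\sm B$ and a point of $\cone{Q-v}$ for some $v\in Q$. By Reid's theorem, it lies in the cone over a face contained in $\Omega$. Applying this to $\sm B+\varepsilon z$ proves (1).

For (2), fix a maximal face $F$ containing the support of $B$, and choose $z\in G\setminus\Omega$ with $s_z(F)$ minimal. By (1), there is a primitive relation $z+\sm J=\sm B'$ with $J$ as stated. Then
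\[ s_z(F)=1+|J|-|B'|+\sum_{g\in B'}s_g(F)>\sum_{g\in B'}s_g(F), \]
so $B'$ is supported in $\Omega$.
\end{proof}

\subsection{Crossing walls}

Two maximal faces $\tau\cup\{g\}$ and $\tau\cup\{g'\}$ determine a \emph{wall relation} $g+g'+\sum_{w\in\tau}c_ww=0$. Its degree is the anticanonical degree of the corresponding invariant curve, so it is at least $\iota\ge1$. By Lemma~\ref{lem:unit}, all entries of a wall relation of degree one are at most $1$.

The next lemma counts the walls met by a tropical rational curve.

\begin{Lem}\label{lem:walls}
Let $F$ be a maximal face, let $U\subset G$, and let $T$ be a face whose relative interior meets $\cone F+\cone U$. Then there are a set $H$ with $F\cup U\cup T\subset H\subset G$ and wall relations $C_1,\dots,C_h$, not necessarily distinct, such that:
\begin{enumerate}
\item the $C_i$ are supported on $H$ and span the space of linear relations among $H$;
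\item $C_1+\dots+C_h$ is the relation expressing $\sm U$ in the basis $F$.
\end{enumerate}
In particular,
\[ \iota\,(|H|-n)\ \le\ \iota h\ \le\ \sum_i\deg C_i\ =\ \sum_{v\in U}s_v(F). \]
\end{Lem}

\begin{proof}
Write $U=\{v_1,\dots,v_r\}$. Choose $p_0\in\cone F$ and $0=\lambda_0\le\lambda_1\le\dots\le\lambda_r$, after renumbering, so that $p_0+\sum\lambda_jv_j$ is in the relative interior of $T$. Put
\[ w_j=v_j+\dots+v_r,\qquad p_j=p_{j-1}+(\lambda_j-\lambda_{j-1})w_j . \]
Thus $p_r=p_0+\sum\lambda_jv_j$. Consider the segments $[p_{j-1},p_j]$ and the rays $p_j+\R_{\ge0}v_j$. Move $p_0$ slightly to a general interior point of $\cone F$. Then each $p_j$ is interior to the cone over a maximal face $F_j$, with $F_0=F$ and $F_r\supset T$. The segments and rays avoid cones of codimension two and cross walls transversally. Let $H$ be the union of the maximal faces they visit. The $j$-th ray ends in a cone containing $v_j$, so $U\subset H$.

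Each crossing brings at most one new generator, which its wall relation expresses in terms of earlier ones. This gives (1).

For $w\in N$, let $w^{F'}\in\Z^G$ be its coordinate vector in a maximal face $F'$. If we cross from $F'$ to $F''$ while moving in direction $w$, then $w^{F''}-w^{F'}$ is a positive integer multiple of the wall relation. We list the relation that many times. The sum of all listed relations is
\[ \sum_j\big(w_j^{F_j}-w_j^{F_{j-1}}\big)+\sum_j\big(1_{v_j}-v_j^{F_j}\big)=1_U-w_1^{F}, \]
which gives (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
Let $P$ be the centrally symmetric collection and $S=G\setminus P$, so that $|S|=\rho(X)-1+n-m$. Following \cite{Cas06}, choose a maximal face $F$ with $\sm S=\sm G\in\cone F$. The cone $\cone S$ surjects onto $N_\R/\Span P$. Hence the interior of $\cone F+\cone S$ meets $\Span P$, and so it meets the relative interior of $P-x$ for some $x\in P$. Lemma~\ref{lem:walls} gives
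\[ \iota(\rho(X)-1)=\iota(|S|+m-n)\le |S|-\psi(\sm S)\le\rho(X)-1+n-m. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Throughout this section $m=m(X)=n-3\ge167$. Let $P$ be the unique centrally symmetric primitive collection, and put $S=G\setminus P$. Since $|S|=\rho(X)+2$, we must prove that
\[ |S|\le 6 . \]
The subspace $\Span P$ is the union of the cones $\cone{P-x}$, and $\sum_{x\in P}s_x=m+1$. As in \cite{BW,ABC}, we study the image of $S$ in $N_\R/\Span P\simeq\R^3$.

\begin{Lem}\label{lem:zero}
Every nonempty multiset of generators with sum zero, other than $P$, has at least $m+2$ elements. Hence $\psi(-v)\ge m+1$ and $\max_\Delta s_v\ge m+2$ for every $v\in S$.
\end{Lem}

\begin{proof}
Such a multiset contains a primitive collection. Replacing that collection by the normal form of its sum gives a smaller multiset with sum zero. The new multiset is nonempty, by the uniqueness of $P$. By induction it has at least $m+1$ elements. For the last claim, note that $\max_\Delta s_v=1+\psi(-v)$.
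\end{proof}

\begin{Def}
A \emph{splitting} is a relation $t=\sm Q$, where $t\in P$ and $Q$ is a multiset of at most $m+3$ elements of $S$. Its \emph{length} is $|Q|$.
\end{Def}

\begin{Lem}\label{lem:split}
In a splitting $t=\sm Q$, the elements of $Q$ are distinct. Up to a scalar, the only linear relation among their images in $N_\R/\Span P$ is that their sum vanishes. In particular, $2\le|Q|\le4$.
\end{Lem}

\begin{proof}
Put $\theta=\sum_{x\in P-t}s_x=m+1-s_t$. On $\Delta$ we have $0\le\theta\le m+1$ and
\[ \sum_{v\in Q}s_v=|Q|+m-\theta\le 2m+3-\theta . \]
By Lemma~\ref{lem:zero}, no element of $Q$ is repeated.

Suppose that $\sum c_vv\in\Span P$, with the $c_v$ not all equal. Then $f=\sum c_vs_v$ can be written as $\frac1{m+1}\sum_{x\in P}\kappa_xs_x$. After adding a constant to all $c_v$ and rescaling, we may assume that $\kappa_t=0$ and $\max|c_v|=1$.

For $x\ne t$, evaluate $f$ at a relative interior point of the face $\{s_x=m+1\}$ of $\Delta$. There every $s_v$ with $v\in Q$ is positive, so $|\kappa_x|<|Q|-1\le m+2$. It follows that $|f|<\theta+1$ on $\Delta$.

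Now take $v$ with $|c_v|=1$ and a point of $\Delta$ where $s_v\ge m+2$. At this point $|f|\ge 2(m+2)-(2m+3-\theta)=\theta+1$, a contradiction.
\end{proof}

We distinguish three cases, according to the splittings that exist.

\subsection{First case: there is a splitting of length three or four}

Fix a splitting $t=\sm Q$ with $|Q|=k+1$, where $k\in\{2,3\}$. Put
\[ Z=Q\cup(P-t),\qquad W=\Span Z,\qquad E=S\setminus Q . \]
By Lemma~\ref{lem:split}, the only linear relation among $Z$ is $\sm Z=0$. So $W=N_\R$ if $k=3$, and $W$ is a hyperplane if $k=2$. The simplicial cones $K_y=\cone{Z-y}$, for $y\in Z$, cover $W$. If $F$ is a maximal face with $-y\in\cone F$, then
\begin{equation}\label{eq:budget}
\sum_{v\in Z-y}s_v(F)=m+k-\psi(-y)\quad
\begin{cases} =k & \text{if } y\in P,\\ \le k-1 & \text{if } y\in Q.\end{cases}
\end{equation}

Call a face \emph{special} if it consists either of one element of $E\cap W$ or, when $k=2$, of two generators on opposite sides of $W$.

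\begin{Lem}\label{lem:two}
Let $T\subset E$ be a face whose relative interior meets $K_y$, and let $F$ be a maximal face with $-y\in\cone F$. Put $Y=(F\cup T)\cap E$.
\begin{enumerate}
\item We have $|Y|\le2$.
\item If $|Y|=2$, then the relative interior of any special face contained in $Y$ meets $K_x$ for all but at most $55$ elements $x\in Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
Apply Lemma~\ref{lem:walls} to $U=Z-y$, which has $n+k-3$ elements. The set $H$ contains $U\cup Y$. If $y\in P$, then $F\supset P-y$, so $H$ also contains $t$. Now \eqref{eq:budget} gives (1).

Suppose that $|Y|=2$. Then all the inequalities are equalities. So $H$ has no further elements, and every $C_i$ has degree one, hence entries at most $1$. We bound the entries from below.

If $y\in P$, then $h=k\le3$ and $\sum C_i=1_Q-1_t$. The entries of each $C_i$ are therefore at least $-1$ on $Q$, at least $-3$ at $t$, and at least $-2$ elsewhere. We eliminate $t$ by substituting $t=\sm Q$.

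If $y\in Q$, then $h=k-1\le2$ and $\psi(-y)=m+1$. The normal form of $-y$ has no repeated element: together with $y$ it gives a multiset on which $\sum s_g=m+2$, whereas $\max_\Delta s_g\ge m+1$ for all $g\in G$. So the entries of $\sum C_i$ are at least $-1$, and those of each $C_i$ are at least $-2$.

In both cases, the relations among $U\cup Y$ form a space of dimension $k-1$. It is spanned by integer vectors with entries in $[-2,1]$ on $Y$ and in $[-4,2]$ on $Z$. Since $U$ is linearly independent, a relation is determined by its entries on $Y$.

Let $T_0\subset Y$ be special. We claim that its relative interior contains a lattice point
\[ p=\sum_{v\in Z}M_vv \]
with $\psi(p)\le6$ and with the integers $M_v$ in an interval of length $24$. If $k=2$, then $Y$ contains an element of $F$ outside $W$. The $Y$-part of any nonzero spanning vector is then such a point, up to sign. If $k=3$, write $T_0=\{z\}$ and $Y=\{z,z'\}$. Choose independent spanning vectors $R_1,R_2$, and use the relation $R_2(z')R_1-R_1(z')R_2$. Its entry at $z$ is nonzero and has absolute value at most $6$. Its entries on $Z$ lie in an interval of length $2\cdot6+2\cdot 6$. This proves the claim.

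Using $\sm Z=0$, we arrange that $0\le M_v\le24$ and $M_{y'}=0$ for some $y'\in Z$. Let $M=\max M_v$, and let $F'$ be a maximal face with $-y'\in\cone{F'}$. By \eqref{eq:budget},
\[ 6\ge u_{F'}(p)=\sum M_v-\sum M_vs_v(F')\ge\sum M_v-3M . \]
So at most $1+(\sum M_v-M)\le 7+2M\le55$ of the $M_v$ are nonzero. Finally, $p\in K_x$ whenever $M_x=0$.
\end{proof}

\begin{Lem}\label{lem:top}
Let $x\in P-t$, and suppose that $K_x$ meets the relative interior of a special face. Then there is a special face $T_0$ such that $T_0\cup(P-x)$ is a face.
\end{Lem}

\begin{proof}
Suppose not. Fix $v\in Q$ and a small $\varepsilon>0$. The point $-x+\varepsilon\sm(Q-v)$ of $W$ lies in the relative interior of a face $\tau\supset P-x$. If $\tau$ met $E$, it would contain a special face. So $\tau$ consists of $P-x$ and a subset of $Q$, which is proper because $Q$ is not a face. Projecting along $\Span P$, we see that $\tau=(P-x)\cup(Q-v)$.

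As $v$ varies, the cones over these faces form the star subdivision of $K_x$ at $t$. So any face whose relative interior meets $K_x$ lies in $P\cup Q$. This contradicts the hypothesis.
\end{proof}

\begin{Prop}\label{prop:four}
If $k=3$, then $|S|\le6$.
\end{Prop}

\begin{proof}
Suppose that $|E|\ge3$. Each $z\in E$ has at most one opponent, so it lies in a two-element face contained in $E$. The relative interior of this face meets some $K_y$. By Lemma~\ref{lem:two}(2), $z\in K_x$ for all but at most $55$ values of $x$. Since $m>165$, there is $x\in P-t$ such that $K_x$ contains three elements of $E$.

By Lemma~\ref{lem:top}, some maximal face $F\supset P-x$ contains an element $z_1\in E$. Choose distinct $z_2,z_3\in E\cap K_x$ different from $z_1$. By Lemma~\ref{lem:two}(1) they are opponents, so there is a unit relation $z_2+z_3=w$.

The generator $w$ lies in $K_x$ but not on an extremal ray of $K_x$. Hence $w=t$ or $w\in E$. By Reid's theorem $\{w,z_2\}$ is a face, so if $w\in E$, then Lemma~\ref{lem:two}(1) forces $w=z_1$. In either case $w\in F$.

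By Reid's theorem and the maximality of $F$, one of $z_2,z_3$ lies in $F$. Taking $T$ to consist of the other one contradicts Lemma~\ref{lem:two}(1).
\end{proof}

\begin{Prop}\label{prop:three}
If $k=2$, then $|S|\le6$.
\end{Prop}

\begin{proof}
Every maximal face contains an element of $E\setminus W$, so Lemma~\ref{lem:two}(2) applies to every special face. Suppose that there are two special faces. Choose $x\in P-t$ such that $K_x$ meets the relative interiors of both. Take $T_0$ as in Lemma~\ref{lem:top}, and a maximal face $F\supset T_0\cup(P-x)$.

One of our two special faces, say $T$, differs from $T_0$. Either $|T_0\cup T|\ge3$, or $T_0\cup T$ consists of two elements of $E\cap W$. In both cases $|(F\cup T)\cap E|\ge3$, contradicting Lemma~\ref{lem:two}(1). So there is at most one special face.

Let $a,b\ge1$ be the numbers of generators on the two sides of $W$. Two generators on opposite sides are opponents unless they form a special face. If no such pair is a face, then $a=b=1$ and $|E\cap W|\le1$. Otherwise $E\cap W=\varnothing$ and $ab-1\le\min(a,b)$, which gives $a+b\le3$. In both cases $|E|\le3$.
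\end{proof}

\subsection{Second case: all splittings have length two}

\begin{Prop}\label{prop:two}
If there is a splitting and all splittings have length two, then $|S|\le6$.
\end{Prop}

\begin{proof}
Let $t=y+y'$ be any splitting. We first show that $(P-x)\cup\{y\}$ is a face for every $x\in P$. For $x\ne t$ this is Reid's theorem. If it failed for $x=t$, we could shorten $(P-t)\cup\{y,y'\}$ to a multiset containing $y'$, with sum zero and at most $m+1$ elements. This contradicts Lemma~\ref{lem:zero}.

The same holds for $y'$. Hence $W=\Span(P\cup\{y\})$ is a union of cones, and $G\cap W=P\cup\{y,y'\}$. By the hypothesis and Lemma~\ref{lem:zero},
\begin{equation}\label{eq:dagger}
\begin{gathered}
\text{no two elements of $S$ have sum $y$ or $y'$, and}\\
\text{no three elements of $S$ have sum in $(G\cap W)\cup\{0\}$.}
\end{gathered}
\end{equation}

Apply Proposition~\ref{prop:known}(1) to the invariant surface given by a face $(P-x)\cup\{y\}$. We obtain a set $Q\subset G\setminus W$ with $|Q|\in\{2,3\}$ and $\sm Q\in W$, whose image in $N_\R/W$ has rank $|Q|-1$. The normal form of $\sm Q$ is nonempty, supported in $W$, and shorter than $Q$. By \eqref{eq:dagger}, there are two possibilities.

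\smallskip
\emph{(a) $Q=\{a,a'\}$ and $a+a'=t'\in P$.} We claim that $(P-x)\cup\{y,a\}$ is a face for every $x\in P$. Unless $x=t=t'$, this follows from the first paragraph, applied to one splitting, and Reid's theorem, applied to the other.

Suppose that $x=t=t'$ and that the claim fails. All proper subsets of $(P-t)\cup\{y,a\}$ are faces, so this set is a primitive collection. The normal form $B$ of its sum $y+a-t$ is disjoint from it, and $|B|\le m+1$. We have
\[ t=y'+a'+\sm B . \]
Here $B\ne\varnothing$, since $a'\ne y$. If $t\in B$, two applications of Reid's theorem show that the right-hand side is a normal form, which is absurd. So this is a splitting of length at least three, contrary to the hypothesis.

The claim also holds with $y'$ or $a'$ in place of $y$ or $a$. Hence the hyperplane $W+\R a$ is a union of cones and contains exactly four elements of $S$. By Lemma~\ref{lem:hyp}, $|S|=6$.

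\smallskip
\emph{(b) $Q=\{a,b,d\}$ and $a+b+d=w+w'$ is a unit relation with $w,w'\in W$.} We use Lemma~\ref{lem:lost}, where $\Omega$ contains five elements of $S$. If $w=w'$, every generator outside $\Omega$ is an opponent of $w$. If $\{w,w'\}$ is $\{t,y\}$ or $\{t,y'\}$, Reid's theorem for $y+y'=t$ shows that every generator outside $\Omega$ is an opponent of $t$. In these cases $|S|\le6$.

Otherwise $w$ and $w'$ are distinct, and both lie in $P$ or both lie in $(P-t)\cup\{y,y'\}$. Each of these sets has sum zero, so $s_w+s_{w'}\le m+2$ on $\Delta$. Suppose that $G\ne\Omega$. By Lemma~\ref{lem:lost}(2), there is $z\in G\setminus\Omega$ such that
\[ z+w+w'=z+a+b+d \]
is a sum of at most two elements of $\Omega$. Since $z\notin W$, one of them lies in $Q$, say $a$. So $z+b+d\in\Omega\cup\{0\}$. By \eqref{eq:dagger} and Lemma~\ref{lem:zero}, the only possibility is $z+b+d=a$. Then $z+2b+2d=w+w'$, so
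\[ 2s_b\le3+s_w+s_{w'}\le m+5 \]
on $\Delta$. This contradicts Lemma~\ref{lem:zero}. Hence $|S|=5$.
\end{proof}

\subsection{Third case: there is no splitting}

\begin{Lem}\label{lem:far}
If there is no splitting, then $\psi(x-v)\ge m+2$ for all $x\in P$ and $v\in S$.
\end{Lem}

\begin{proof}
Suppose that $x=v+\sm B$ with $|B|\le m+1$. Since this is not a splitting, $B$ contains some $x'\in P$. Then $x-x'$ is a sum of at most $m+1$ generators, one of which is $v$. If $x'=x$, this contradicts Lemma~\ref{lem:zero}. If $x'\ne x$, it contradicts the fact that the normal form of $x-x'=x+\sm(P-x')$ has size $m+1$ and is supported in $P$.
\end{proof}

\begin{Prop}\label{prop:none}
If there is no splitting, then $|S|\le6$.
\end{Prop}

\begin{proof}
Apply Proposition~\ref{prop:known}(1) to the invariant threefold given by a face $P-x$. We obtain a set $Q\subset S$ with $\sm Q\in\Span P$, whose image in $N_\R/\Span P$ has rank $|Q|-1$. Let $B$ be the normal form of $\sm Q$. It is supported in $P$, and $2\le|B|<|Q|\le4$. Among all such $Q$, choose one with $|B|$ minimal.

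\smallskip
\emph{(a) $\sm Q=x_1+x_2$.} For $v\in Q$ and $x\in P$, put $U=(Q-v)\cup(P-x)$. The cones $\cone U$ cover $\Span(P\cup Q)$. We claim that $\sm U=x_1+x_2-x-v$ satisfies $\psi(\sm U)\ge m+2$. If $x\in\{x_1,x_2\}$, this is Lemma~\ref{lem:far}. Otherwise, evaluate $u_{F'}$ for a maximal face $F'\supset P-x$ that does not contain $v$.

Hence for each $U$ there is a maximal face $F$ with
\[ \sum_{g\in U}s_g(F)\le|U|-(m+2)=|Q|-3 . \]
If $|Q|=3$, every $U$ is a face, and Lemma~\ref{lem:hyp} gives $|S|=5$. If $|Q|=4$, then $|U|=n$ and the cones $\cone U$ cover $N_\R$. By Lemma~\ref{lem:walls}, every face contained in $S\setminus Q$ has at most one element. So the elements of $S\setminus Q$ are pairwise opponents, and there are at most two of them.

\smallskip
\emph{(b) $\sm Q=x_1+x_2+x_3$.} Here $|Q|=4$, and this is a unit relation. Suppose that $S\ne Q$. Lemma~\ref{lem:lost}(2), with $W=\Span P$, gives a primitive relation $z+\sm J=\sm B'$ with $|B'|\le|J|\le3$.

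If $|J|=1$, we may write it as $z+x_1=a$, and $a\in Q$ because $z\notin\Span P$. Then $(Q-a)\cup\{z\}$ has sum $x_2+x_3$, contradicting the choice of $Q$.

So we may assume that $x_1,x_2$ are distinct elements of $J$. Choose $v\in Q$ not in $B'$. By Lemma~\ref{lem:far}, there is a vertex of $\Delta$ at which $s_v\ge m+2+s_{x_3}$. On the other hand,
\[ \sum_{g\in Q}s_g=1+s_{x_1}+s_{x_2}+s_{x_3}\le m+2+s_{x_3}. \]
At this vertex, therefore, $s_{x_1}+s_{x_2}=m+1$, and $s_g=0$ for all $g$ in $Q-v$ and in $P\setminus\{x_1,x_2\}$. In particular $s_g=0$ for all $g\in B'$. The primitive relation now gives
\[ m+1\le s_z+\sum_{x\in J}s_x=1+|J|-|B'|\le4, \]
a contradiction. Hence $|S|=4$.
\end{proof}

By Lemma~\ref{lem:split}, Propositions~\ref{prop:four}, \ref{prop:three}, \ref{prop:two} and \ref{prop:none} cover all cases. This proves Theorem~\ref{thm:A}.

\begin{Rem}\label{rem:six}
Some lower bound on $n$ is needed. Let $x_0,\dots,x_3$ and $y_0,\dots,y_3$ be the generators of $\PP^3\times\PP^3$, and perform the four star subdivisions at $z_i=x_i+y_i$. This is the analogue of a fourfold found by Sato \cite{Sato}. The primitive relations are $x_i+y_i=z_i$, the relation $\sum z_i=0$, the relations
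\[ \sum_{i\in I}x_i+\sum_{i\notin I}z_i=\sum_{i\notin I}y_i\qquad(I\neq\varnothing), \]
and those obtained by exchanging $x$ and $y$. So we get a Fano sixfold with $m(X)=3$ and $\rho(X)=6$.
\end{Rem}

\section{Toric Fano manifolds with $m(X)=n-c$ and large Picard rank}\label{sec:B}

We construct the anticanonical polytopes directly. Consider a finite system of affine inequalities with integer coefficients on $\R^d$, which includes the nonnegativity of all coordinates. Call it \emph{smooth} if two conditions hold:
\begin{itemize}
\item each inequality is an equality at some solution;
\item at each vertex of the solution polyhedron, exactly $d$ inequalities are equalities, and their linear parts form a basis of $\Z^d$.
\end{itemize}
The first coordinate is denoted by $s$ and called the \emph{height}.

\begin{Constr}
We use two kinds of blocks. Each coordinate is nonnegative and is assigned a \emph{weight}.
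\begin{itemize}
\item For $h\ge1$, the block $A_h$ has coordinates $(s,\alpha)$ of weights $(1,h)$, and the inequality $s+\alpha-h\ge0$.
\item For $K\ge q\ge2$, the block $B_{K,q}$ has coordinates $(s,\alpha,\beta,\gamma)$ of weights $(1,K,q,K-q)$, and the inequalities $f_i\ge0$, where
\begin{align*}
f_0&=s+\alpha+\beta-K-q, & f_1&=s+\alpha-K,\\
f_2&=s+\beta+\gamma-K, & f_3&=f_1+f_2-1.
\end{align*}
\end{itemize}
Each of these five affine functions equals $1$ when every coordinate equals its weight.
\end{Constr}

The block $B_{K,q}$ has four inequalities besides those for the coordinates, but its vertices occupy only three positive heights. This is the source of the factor $4/3$.

\begin{Lem}\label{lem:blocks}
The blocks are smooth, and the primitive direction of every edge has height $0$ or $\pm1$. The only positive vertex height of $A_h$ is $h$. The positive vertex heights of $B_{K,q}$ are $K-q+1$, $K$ and $K+q$.
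\end{Lem}

\begin{proof}
This is clear for $A_h$. For $B_{K,q}$, the functions $s,f_0,f_1,f_3$ are integral affine coordinates. On $f_3=0$ we have
\[ f_2=1-f_1,\quad \alpha=K+f_1-s,\quad \beta=q-f_1+f_0,\quad \gamma=K-q+1-s-f_0 . \]
So this facet is the product of the segment $0\le f_1\le1$ and the triangle $s,f_0\ge0$, $s+f_0\le K-q+1$. On it $\alpha,\beta\ge q-1>0$. Its six vertices satisfy the smoothness condition and have height $0$ or $K-q+1$. At those of height $K-q+1$, the functions $f_3,f_0,\gamma$ vanish, and $s=K-q+1+f_3-f_0-\gamma$ identically.

At any other vertex, at most one of $f_1,f_2$ vanishes, so at least two coordinates vanish. The only coordinate axis that meets the polyhedron is the $s$-axis. Off this axis we must have $f_0=f_1=0$ or $f_0=f_2=0$. The candidates $(0,K,q,0)$ and $(0,q,K,0)$ violate $f_3\ge0$. The remaining vertices are:
\[
\begin{array}{l|l|l}
\text{vertex} & \text{vanishing functions} & \text{expression for } s\\ \hline
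(K+q,0,0,0) & f_0,\alpha,\beta,\gamma & K+q+f_0-\alpha-\beta\\
(K,0,q,0) & f_0,f_1,\alpha,\gamma & K+f_1-\alpha\\
(K,q,0,0) & f_0,f_2,\beta,\gamma & K+f_2-\beta-\gamma\\
(0,K+q,0,K) & f_0,f_2,s,\beta & s
\end{array}
\]
In each row the linear parts of the vanishing functions form a lattice basis. At every vertex, the coefficients of $s$ in the vanishing functions are $0$ or $\pm1$. This gives the claim on edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $q=\lfloor(c+2)/3\rfloor$, so that $3q-2\le c$. Take the $q-1$ blocks $B_{K,q}$ with $q\le K\le2q-2$. Their sets of positive vertex heights are pairwise disjoint and contained in $\{1,\dots,c\}$. For each remaining $h\in\{1,\dots,c\}$, take the block $A_h$.

\smallskip
\emph{Step 1: gluing.} Combine the blocks into one system in which they share the coordinate $s$ and no other coordinate. Every block has points of every nonnegative height, so each inequality is still an equality somewhere.

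A vertex of height $0$ is a tuple of vertices of height $0$ of the blocks. A vertex of positive height projects to a vertex in at least one block, hence in exactly one. In every other block it projects to the interior of an edge on which $s$ is not constant. By Lemma~\ref{lem:blocks}, the linear parts of the functions vanishing on such an edge form a lattice basis together with $s$. So the combined system is smooth.

\smallskip
\emph{Step 2: removing the weights.} Replace each coordinate of weight $w$ by a sum of $w$ new nonnegative coordinates. Suppose first that $w\ge1$. The new vertices lie over the old ones. At such a vertex all $w$ new coordinates vanish if the old coordinate does, and exactly $w-1$ vanish otherwise. So smoothness is preserved. The case $w=0$ occurs only for $\gamma$ in $B_{q,q}$. It amounts to passing to the facet $\gamma=0$, which meets every other facet, and so it also preserves smoothness.

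Now add further nonnegative coordinates, until there are $n$ coordinates $t_1=s,t_2,\dots,t_n$. We obtain a smooth system in which every defining function equals $1$ at $(1,\dots,1)$.

\smallskip
\emph{Step 3: truncation.} All linear parts have nonnegative coefficients. So the recession cone is the positive orthant, and the unbounded edges are parallel to coordinate axes. The values of $\sum t_i$ at the vertices do not depend on $n$. Assume that $n$ is at least their maximum, and add the inequality
\[ n+1-\sum t_i\ge0 . \]
The new hyperplane meets only unbounded edges, and $\sum t_i$ equals $1$ on their primitive directions. So the system remains smooth. It now defines a polytope whose facets are all at lattice distance one from $(1,\dots,1)$. Its normal fan therefore defines a toric Fano manifold $X$, and
\[ \rho(X)=4(q-1)+\big(c-3(q-1)\big)+1=c+q=\Big\lfloor\frac{4c+2}{3}\Big\rfloor . \]

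\smallskip
\emph{Step 4: computing $m(X)$.} The generators are the basis vectors $e_1,\dots,e_n$, certain nonnegative combinations of them, and $x_0=-\sum e_i$. So every centrally symmetric primitive collection consists of $x_0$ and the normal form of $-x_0$.

The point $(c,0,\dots,0)$ is a vertex of the polytope. The corresponding maximal face is $\{g,e_2,\dots,e_n\}$, where $g$ is the sum of $e_1$ and $c$ other basis vectors. The normal form of $-x_0$ thus consists of $g$ and the remaining $n-c-1$ basis vectors. Hence $m(X)=n-c$.

\smallskip
For $c=4$, the blocks are $B_{2,2}$ and $A_3$. The maximum of $\sum t_i$ over the vertices in Step 3 is $5+3=8$, attained at height $0$. So every $n\ge8$ is allowed.
\end{proof}

\begin{Rem}
For $c=4$ and $n\ge8$, the generators of $X$ are $e_1,\dots,e_n$, $-\sum e_i$, and
\begin{gather*}
e_1+e_2+e_3,\qquad e_1+e_4+e_5,\qquad e_1+e_6+e_7+e_8,\\
e_1+e_2+e_3+e_4+e_5,\qquad 2e_1+e_2+e_3+e_4+e_5 .
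\end{gather*}
This manifold has $m(X)=n-4$ and $\rho(X)=6$.
\end{Rem}

\begin{thebibliography}{Cas03b}

\bibitem[ABC+]{ABC} C.~Araujo, R.~Beheshti, A.-M.~Castravet, K.~Jabbusch, S.~Makarova, E.~Mazzon and N.~Viswanathan, \emph{The minimal projective bundle dimension and toric $2$-Fano manifolds}, with an appendix by W.~Reynolds, arXiv:2301.00883.

\bibitem[Bat91]{Bat} V.~Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. 43 (1991), 569--585.

\bibitem[BW22]{BW} R.~Beheshti and B.~Wormleighton, \emph{Bounds on the Picard rank of toric Fano varieties with minimal curve constraints}, arXiv:2202.01852.

\bibitem[Cas03a]{CasC} C.~Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. 243 (2003), 99--126.

\bibitem[Cas03b]{CasB} C.~Casagrande, \emph{Toric Fano varieties and birational morphisms}, Int. Math. Res. Not. 2003, no.~27, 1473--1505.

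\bibitem[Cas06]{Cas06} C.~Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier 56 (2006), 121--130.

\bibitem[CFH14]{CFH} Y.~Chen, B.~Fu and J.-M.~Hwang, \emph{Minimal rational curves on complete toric manifolds and applications}, Proc. Edinb. Math. Soc. 57 (2014), 111--123.

\bibitem[Rei83]{Reid} M.~Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and Geometry II, Birkh\"auser, 1983, 395--418.

\bibitem[Sat00]{Sato} H.~Sato, \emph{Toward the classification of higher-dimensional toric Fano varieties}, Tohoku Math. J. 52 (2000), 383--413.

\end{thebibliography}

\end{document}
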